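# Heisenberg-limit spin squeezing with nearest-neighbor Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of the one-axis-twisting Hamiltonian in a weak field is spin squeezed at the Heisenberg limit, but that Hamiltonian couples every pair of atoms. Here we prove that nearest-neighbor couplings of fixed strength suffice. For an ordered XXZ lattice of $N$ spins in a transverse field $\Omega$, the unique ground state has $\xi_R^2\asymp N^{-1}+\sqrt\Omega$, and its polarization stays finite down to $\Omega\sim N^{-2}$. For large spin or dimension and nearly isotropic couplings, the prefactor is optimal as well: the ground state approaches the least variance that any state can have at its polarization, uniformly in $N$. For the XX model and the two-dimensional dipolar XY model, we prove Heisenberg scaling up to logarithms.

## I. Introduction

The phase sensitivity of a Ramsey interferometer is set by the squeezing parameter $\xi_R^2=2J(\Delta J_\perp)^2/|\langle\mathbf J\rangle|^2$, where $J$ is the maximal collective spin [1]. A quench under the one-axis-twisting (OAT) Hamiltonian gives $\xi_R^2\sim J^{-2/3}$ [2]. Zhang, Chang and Zhang showed that the ground state of a spin Bogoliubov Hamiltonian reaches the Heisenberg limit (HL) $\xi_R^2\simeq1/J$ in its OAT limit [3]. Closely related states appear in Ref. [4], and OAT ground states trace out the extreme squeezing curves of Sørensen and Mølmer [5]. All these constructions use collective interactions.

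Ordered lattice magnets offer a local substitute, because their Anderson tower of states resembles the OAT spectrum [6]. Using spin-wave theory and Monte Carlo simulations, Comparin *et al.* found $\xi_R^2\sim\sqrt\Omega$ down to $\Omega\sim1/N$, which gives $N^{-1/2}$ [7]. The closest result to ours is that of Caleca *et al.* [8]. For an odd number of spins 1/2, assuming long-range order and a ground doublet with $J_z=\pm1/2$, they showed that a superposition of the doublet has Heisenberg scaling. Its squeezing parameter is at least $4N/(N+1)^2\simeq2/J$, a factor of two above the HL. For even $N$ and for finite fields, their results use an approximate rotor and spin-wave theory. Exact sum rules for ground-state squeezing are discussed in Ref. [9].

We determine here the squeezing of the unique lattice ground state at every weak field, with matching upper and lower bounds, and we remove the factor of two. The tools are reflection positivity and Gaussian domination [10–12], together with trial states of the kind used to bound the tower from above [13]. The standard form of Gaussian domination gives no control of $J_z$ in XY models. We treat those by applying it to products of two spin operators at nearby times.

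## II. XXZ model

Consider $N=L^d$ spins $S$ on a torus of even side $L\ge4$, with $d\ge2$ and $J=NS$. The Hamiltonian is

$$H=H_0-\Omega J_x,\qquad H_0=-\sum_{\langle ij\rangle}\left(S_i^xS_j^x+S_i^yS_j^y-\Delta S_i^zS_j^z\right),\tag{1}$$

with $0\le\Delta\le1$. Up to a sublattice rotation, $\Delta=1$ is the Heisenberg antiferromagnet in a staggered field.

For $\Omega>0$, the Perron–Frobenius theorem gives a unique, real ground state $\psi$ with energy $E$. It is invariant under a rotation by $\pi$ about $x$. Thus the mean spin points along $x$, and the covariance of $J_y$ and $J_z$ vanishes. With the polarization $P=\langle J_x\rangle/J$, the uncertainty relation gives

$$\xi_R^2=\frac{2\min(\langle J_y^2\rangle,\langle J_z^2\rangle)}{JP^2}\ \ge\ \frac{J}{2\max(\langle J_y^2\rangle,\langle J_z^2\rangle)}.\tag{2}$$

Let $\psi_0$ be a ground state of $H_0$ with definite $J_z$ and energy $E_0$, and put $m^2=\langle J_x^2\rangle_0/J^2$. If there are several such states, take one with the largest $m$. It is unique within its $J_z$ sector, so it has the lattice symmetries.

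The model is *ordered* if $m$ stays bounded away from zero as $L\to\infty$. Order is proved in the following cases:

- $\Delta=0$, for all $S$ and $d\ge2$ [11].
- $0\le\Delta\le1$, for $d=3$ and all $S$, and for $d=2$ and $S\ge1$ [11,14].
- $d=2$ and $S=1/2$, for $\Delta\le0.22$ [14], and by a computer-assisted proof for further values including $\Delta=1$ [15].

For $\Delta>0$ we use the parameters

$$\eta=\frac{2d\Delta}{N},\qquad \kappa=\frac{\Omega J}{\eta},\qquad \delta=\frac1{(1-\Delta)dS}.$$

Let $\mathcal E_*(\kappa)$ be the lowest eigenvalue of $-\partial_\varphi^2-\kappa\cos\varphi$ on the circle. Put $P_*=-\mathcal E_*'$ and $V_*=\mathcal E_*+\kappa P_*$. We prove three results.

**Result 1 (scaling).** Let $0<\Delta\le1$ and let the model be ordered. For all large $L$ and all $0<\Omega\le1$,

$$\xi_R^2\asymp \frac1N+\sqrt\Omega,\qquad P\asymp\min(1,N^2\Omega).\tag{3}$$

Here $\asymp$ denotes upper and lower bounds with constants independent of $L$ and $\Omega$.

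**Result 2 (prefactor).** Let $0<\Delta<1$.

(a) If $\delta$ is below an absolute constant, then $\xi_0^2=\lim_{\Omega\to0}\xi_R^2$ satisfies, for every $L$,

$$\frac{J}{J+1}\le J\xi_0^2\le\left(1+\frac{1-\Delta}{8\Delta}\right)\left(1+O(\sqrt\delta)\right).\tag{4}$$

(b) Fix $\kappa>0$. Along any sequence of models with $\Delta\to1$ and $\delta\to0$, and with arbitrary $L$,

$$P\to P_*(\kappa),\qquad J\xi_R^2\to 2V_*(\kappa)/P_*(\kappa)^2.\tag{5}$$

No states of the same spins with this limiting polarization have a smaller limiting $J\xi_R^2$.

**Result 3 (XY models).** Consider either Eq. (1) with $\Delta=0$, or the dipolar XY model in $d=2$ defined in Sec. III E. For any $S$, all large $L$ and $N^{-2}\le\Omega\le1$,

$$P\ge c,\qquad c\sqrt\Omega\le\xi_R^2\le C\sqrt\Omega\,\ln^p(e/\Omega),\tag{6}$$

with $p=1$ in the first case and $p=3$ in the second.

Throughout, $c$ and $C$ are positive constants independent of $L$ and $\Omega$. The $O(\sqrt\delta)$ terms have absolute constants.

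## III. Construction of an OAT bound

### A. Operator inequality

We first show that the lattice Hamiltonian is bounded below by an OAT Hamiltonian. This follows from Gaussian domination [10,11]. We give the argument in a form that we reuse in Sec. III D.

Cut the torus into two halves by planes between sites, and let $i'$ be the mirror image of $i$. Let $\theta$ be the antilinear, multiplicative map from left to right operators defined by $\theta S_i^{x,y}=S_{i'}^{x,y}$ and $\theta S_i^z=-S_{i'}^z$. Then

$$H=H_L+\theta H_L-\sum_\alpha B_\alpha\,\theta B_\alpha ,\tag{7}$$

where $B_\alpha$ runs over $S_i^x$, $S_i^y$ and $\sqrt\Delta S_i^z$ at the left ends of the cut bonds.

Write $\langle\cdot\rangle_\beta$ for thermal averages ordered in imaginary time, and $\mathcal Z=\mathrm{Tr}\,e^{-\beta H}$. Let $O$ be a linear combination of products of left operators at times in $[0,\beta]$. Using time evolution by $H_L$, define

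$$\Phi^O_n=\mathrm{Tr}_L\!\left[e^{-\beta H_L}\,\mathcal T\,O\,B_{\alpha_1}(t_1)\cdots B_{\alpha_n}(t_n)\right].$$

These functions are symmetric in the pairs $(\alpha_l,t_l)$ and grow at most exponentially with $n$. They therefore form a vector in a bosonic Fock space with inner product $(\Phi,\Phi')=\sum_n\frac1{n!}\sum_{\boldsymbol\alpha}\int\overline{\Phi_n}\,\Phi_n'$. The Dyson expansion in the last term of Eq. (7) reads

$$\mathcal Z\,\langle O\,\theta O'\rangle_\beta=(\Phi^{O'},\Phi^{O}).\tag{8}$$

In particular $\langle O\,\theta O\rangle_\beta\ge0$, which is reflection positivity.

For $\Delta>0$ and real bond variables $h_{ij}$, let $\mathcal Z(h)$ be the partition function of

$$H+\frac\Delta2\sum_{\langle ij\rangle}\left[(S_i^z+S_j^z-h_{ij})^2-(S_i^z+S_j^z)^2\right].$$

On cut bonds, absorb $h$ into the left operator $S_i^z-h$. The same expansion and the Cauchy–Schwarz inequality give $\mathcal Z(h)^2\le\mathcal Z(h^+)\mathcal Z(h^-)$. Here $h^\pm$ agrees with $h$ on one half, equals minus its mirror image on the other half, and vanishes on the cut.

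Since $\mathcal Z(h)\to0$ at infinity, it has a maximizer. Choose one with the most zero entries. If some entry were nonzero, cutting that bond would give two maximizers $h^\pm$, one of them with more zeros. Hence $\mathcal Z(h)\le\mathcal Z(0)$.

Taking $h$ constant and $\beta\to\infty$, we obtain, for every real $\lambda$,

$$H-\lambda J_z\ge E-\frac{\lambda^2}{4\eta}.\tag{9}$$

At $\Omega=0$, choose $\lambda=2\eta M$ in the sector $J_z=M$. This gives $H_0\ge E_0+\eta J_z^2$, and therefore

$$H\ \ge\ E_0+\eta J_z^2-\Omega J_x .\tag{10}$$

Up to a constant and a relabeling of axes, the right side is the OAT Hamiltonian in a field studied in Ref. [3]. It also follows that $\psi_0$ is unique and has $J_z=0$.

### B. Spin squeezing of the ground state

Let $K=H-E$, and define the spectral moments $\mu_p(X)=\langle X^\dagger K^pX\rangle$. When $X\psi$ is orthogonal to the ground space, $\mu_0^2\le\mu_1\mu_{-1}$. For Hermitian $X$, $\mu_1=\frac12\langle[X,[H,X]]\rangle$.

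The commutator $[H,J_z]=i\Omega J_y$ gives $KJ_z\psi=i\Omega J_y\psi$. Evaluating the double commutators, we find

$$\mu_1(J_z)=\frac{\Omega JP}{2},\qquad \mu_{-1}(J_y)=\frac{JP}{2\Omega},\qquad \mu_1(J_y)\le4dNS^2+\frac{\Omega J}2 .\tag{11}$$

Thus $\langle J_y^2\rangle\le CN/\sqrt\Omega$ for $\Omega\le1$.

To bound the polarization, we use the orthonormal pair $\psi_0$ and $\phi=J_x\psi_0/(mJ)$ [13]. The mean excitation energy of $\phi$ under $H_0$ is

$$\bar\omega=\frac{1+\Delta}{m^2J^2}\sum_{\langle ij\rangle}\langle S_i^yS_j^y-S_i^zS_j^z\rangle_0\le\frac{4d}{m^2N}.\tag{12}$$

On this pair, $H-E_0$ has diagonal entries $0$ and $\bar\omega$. Its off-diagonal entry is $-v$, where $v=m\Omega J$. Hence $E\le E_0-v^2/(\bar\omega+v)$. Since also $E\ge E_0-\Omega JP$,

$$P\ge\frac{mv}{\bar\omega+v}.\tag{13}$$

Equations (11)–(13) hold at $\Delta=0$ too. For $\Delta>0$ they give $P\ge\frac13\Delta m^4\min(1,\kappa)$.

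We have two bounds on the squeezed variance. Equation (10) and $E\le E_0$ give $\langle J_z^2\rangle\le\kappa P$. Second-order perturbation theory in Eq. (9) gives $\mu_{-1}(J_z)\le1/(4\eta)$, which we combine with Eq. (11). Together,

$$\langle J_z^2\rangle\le\min\left(\kappa P,\ \sqrt{\kappa P/8}\right).\tag{14}$$

Insert the first bound when $\kappa\le1$ and the second when $\kappa\ge1$. Equation (2) then yields $J\xi_R^2\le C(1+\sqrt\kappa)$. Because $\kappa=SN^2\Omega/(2d\Delta)$, this is the upper bound on $\xi_R^2$ in Eq. (3).

For the lower bound, both transverse variances are at most $\min(J^2,CN/\sqrt\Omega)$, so Eq. (2) applies directly. Finally, $J^2P^2/4\le\langle J_y^2\rangle\langle J_z^2\rangle\le J^2\kappa P$ gives $P\le4\kappa$. This proves Result 1.

The square-root law proposed in Ref. [7] therefore holds down to $\Omega\sim N^{-2}$. At that field the state has Heisenberg scaling and finite polarization together.

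### C. Heisenberg-limit prefactor

We now show that Eq. (10) becomes tight.

*Local correlations.* Define $u=J_x/J$ and $w_a=(dNS^2)^{-1}\sum_{\langle ij\rangle}S_i^aS_j^a$. Rotate one sublattice by $\pi$ about $z$ and split the bonds into stars. The bound $\mathbf S_i\cdot\sum_{j\sim i}\mathbf S_j\ge-S(2dS+1)$ [16] gives

$$w_x+w_y-w_z\le1+\frac1{2dS}.\tag{15}$$

A coherent trial state gives $\langle2w_x-\Delta w_z\rangle_0\ge1$. Subtracting, we get $\langle-w_z\rangle_0\le\delta/2$, and hence

$$2\langle w_x\rangle_0\ge1-\delta/2,\qquad 2\langle w_y-w_z\rangle_0\le1+\delta .\tag{16}$$

*Long-range order.* Put $\gamma_k=d^{-1}\sum_a\cos k_a$ and $\hat S_k=N^{-1/2}\sum_je^{ik\cdot j}S_j^x$. For reflection-positive couplings, the infrared bound [10–12] states that at $\Omega=0$ and $k\ne0$,

$$\mu_{-1}(\hat S_k)\le\frac1{2\varepsilon_k}.\tag{17}$$

Here $\varepsilon_k$ is the eigenvalue of the Laplacian of the $S^xS^x$ couplings, which for Eq. (1) is $2d(1-\gamma_k)$. The double commutator gives $\mu_1(\hat S_k)\le4dS^2$. Thus $\langle\hat S_k^\dagger\hat S_k\rangle_0\le S/\sqrt{1-\gamma_k}$.

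The operators $u$, $w_x$ and $D=(NS^2)^{-1}\sum_{k\ne0}|\gamma_k|\hat S_k^\dagger\hat S_k$ commute with one another, and

$$|w_x-u^2|\le D,\qquad \langle D\rangle_0\le\frac1{NS}\sum_{k\ne0}\frac{|\gamma_k|}{\sqrt{1-\gamma_k}}=O\!\left(\frac1{S\sqrt d}\right)=O(\sqrt\delta).\tag{18}$$

This estimate is uniform in $L$, for the following reason.

- The mean of $\gamma_k^2$ is $1/(2d)$. Momenta with $\gamma_k\le1/2$ therefore contribute at most $1/(S\sqrt d)$.
- The other momenta form a fraction at most $e^{-d/8}$, by Hoeffding's inequality. Keeping two components of $k$ that are not both zero shows that $N^{-1}\sum_{k\ne0}(1-\gamma_k)^{-3/4}=O(d^{7/4})$. By Hölder's inequality, their contribution is exponentially small in $d$.

Equations (16) and (18), with the general bound $2m^2\le1+1/J$, give

$$2m^2=1+O(\sqrt\delta).\tag{19}$$

*Weak field.* In this paragraph $\mu_p$ denotes $\mu_p(J_x)$ at $\Omega=0$. By Eq. (10), the spectral measure of $J_x\psi_0$ is supported on $\omega\ge\eta$. Also $J_z^2=1$ on this vector. Perturbation theory gives $\langle J_x\rangle\simeq2\Omega\mu_{-1}$ and $\langle J_z^2\rangle\simeq\Omega^2\mu_{-2}$, so

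$$J\xi_0^2=\frac1{2m^2}\,\frac{\mu_0\mu_{-2}}{\mu_{-1}^2}.$$

The last ratio is at least 1, which gives the lower bound in Eq. (4).

For the upper bound, rescale so that $\eta=\mu_0=1$, and let $r=\bar\omega/\eta$. The Cauchy–Schwarz inequality with the weight $\omega-1\ge0$ gives

$$(1-\mu_{-1})^2\le(r-1)(\mu_{-1}-\mu_{-2}).$$

With $y=1/\mu_{-1}$, the ratio is therefore at most $y-(y-1)^2/(r-1)\le(r+3)/4$. If $r=1$, the measure is a single atom and the ratio equals 1.

Equations (12), (16) and (19) give $r\le\frac{1+\Delta}{2\Delta}(1+O(\sqrt\delta))$. This proves Result 2(a).

*Finite polarization.* Every irreducible component of the collective spin has integer spin at most $J$. The matrix elements of $J_x$ in it are at most $(J+\frac12)/2$. Comparing with the rotor in its angular momentum basis, we obtain

$$J_z^2-\kappa u\ \ge\ \mathcal E_*\!\left(\kappa+\frac{\kappa}{2J}\right).\tag{20}$$

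Any state can be rotated so that its mean spin lies along $x$ and its least transverse variance lies along $z$. Hence any sequence of states with $J\to\infty$ and $P\to P_*$ has transverse variance at least $V_*-o(1)$.

Let $\mathcal E(\kappa)=(E-E_0)/\eta$. Equation (10) gives $\mathcal E\ge\langle J_z^2\rangle-\kappa P$, so $\liminf\mathcal E\ge\mathcal E_*$.

For the reverse inequality, take the trial state $F(u)\psi_0$, with $F$ a fixed real polynomial. The only part of $H_0$ that does not commute with $J_x$ is $-\frac12(1+\Delta)dNS^2W$, where $W=w_y-w_z$. This operator has norm at most 2 and changes $J_x$ by exactly $\pm2$.

Let $\Pi_n$ project on $J_x=n$, and write $F_n=F(n/J)$. Then

$$\begin{aligned}\langle F(H_0-E_0)F\rangle_0&=\frac{(1+\Delta)dNS^2}{4}\sum_{|n-n'|=2}(F_n-F_{n'})^2\langle\Pi_nW\Pi_{n'}\rangle_0\\&=\eta\,\frac{1+\Delta}{2\Delta}\left[\langle F'WF'\rangle_0+O(1/J)\right].\end{aligned}$$

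We used $\sum|\langle\Pi_nW\Pi_{n'}\rangle_0|\le4$. Equations (15) and (18) give

$$\langle F'WF'\rangle_0\le\langle(1-u^2)F'^2\rangle_0+o(1).$$

It remains to find the distribution of $u$. Its odd moments vanish. Expanding in $J_\pm$ and reordering gives

$$\langle u^{2p}\rangle_0=4^{-p}\binom{2p}{p}\langle\rho^p\rangle_0+O(1/J),\qquad \rho=\frac{J_x^2+J_y^2}{J^2}.$$

We have $0\le\rho\le1+1/J$, and $\langle\rho\rangle_0\to1$ by Eq. (19). So the moments of $u$ tend to those of $\cos\varphi$ with $\varphi$ uniform. With $f(\varphi)=F(\cos\varphi)$ and $\Delta\to1$,

$$\limsup\mathcal E(\kappa)\le\frac{\int(f'^2-\kappa f^2\cos\varphi)\,d\varphi}{\int f^2\,d\varphi}.$$

The rotor ground state is smooth and even, so the infimum over $F$ is $\mathcal E_*(\kappa)$. Thus $\mathcal E\to\mathcal E_*$ for every $\kappa>0$.

The function $\mathcal E$ is concave with derivative $-P$, and $\mathcal E_*$ is smooth. Hence $P\to P_*$, and $\langle J_z^2\rangle\le\mathcal E+\kappa P\to V_*$. This matches the lower bound from Eq. (20), which proves Result 2(b).

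### D. XX model

At $\Delta=0$, no $B_\alpha$ contains $S^z$, and Eq. (9) is unavailable. We recover $S^z$ from the commutator of $S^x$ and $S^y$ by separating the two factors slightly in imaginary time.

Let $0<\Omega\le1$ and $T\ge1$. For Hermitian $X$, define the nonnegative quadratic form

$$\Xi(X)=\int_0^T\!\!\int_0^T\langle Xe^{-|t-t'|K}X\rangle\,dt\,dt'.$$

We claim that

$$\Xi(J_z)\le CNT\ln^2(2T).\tag{21}$$

*Reduction to one bond.* Divide the torus into slabs of thickness two. Any two slabs are mirror images under some reflection. Since $\theta$ reverses $S^z$, reflection positivity makes their cross term in $\Xi$ nonpositive.

Repeat this in each direction, and then split each $2^d$-site cube into parallel bonds. This gives $\Xi(J_z)\le2^{d-2}N\,\Xi(Z)$, where $Z=S_i^z+S_{i'}^z$ for a single cut bond.

*Time splitting.* The Hamiltonian consists of one- and two-site terms of bounded total strength at each site. Counting nested commutators gives $\|\mathrm{ad}_H^{\,l}S_j^a\|\le S\,l!\,C^l$. Hence there is a constant $s_0\le1$ with the following property. For $0\le s\le s_0$, the operator $e^{sH}S_j^ae^{-sH}$ differs from its Taylor polynomial of degree $n-1$ by at most $C2^{-n}$.

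With the Legendre polynomials $\mathsf L_l$, define on $[0,s_0]$

$$\ell(s)=\frac1{s_0}\sum_{l<n}(2l+1)\,\mathsf L_l(1-2s/s_0),$$

and put $\ell=0$ elsewhere. Then $\int\ell g=g(0)$ for every polynomial $g$ of degree below $n$. Moreover $\|\ell\|_2^2=n^2/s_0$ and $\|\ell\|_1\le n$. For $\beta>T+s_0$, set

$$O=-i\int_0^T\!dt\int\!ds\,\ell(s)\left[S_i^x(t+s)S_i^y(t)-S_i^y(t+s)S_i^x(t)\right].$$

*Gaussian domination for $O$.* In the Fock space of Sec. III A, inserting $S_i^x(t)$ or $S_i^y(t)$ acts as an annihilation operator $a_x(t)$ or $a_y(t)$. Inserting $O$ therefore acts as

$$A=\iint q(t,t')\,a_x(t)\,a_y(t')\,dt\,dt',$$

whose kernel obeys $\|q\|_{\rm HS}^2=2Tn^2/s_0$ and $\|q\|_{\rm op}\le2n$. With $\Phi=\Phi^1$, Eq. (8) gives

$$\begin{aligned}\mathcal Z\langle(O-\theta O)^2\rangle_\beta&=(\Phi,[A^2+A^{\dagger2}-2A^\dagger A]\Phi)\\&=(\Phi,[A,A^\dagger]\Phi)-\|(A-A^\dagger)\Phi\|^2 .\end{aligned}$$

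The commutation relations give $[A,A^\dagger]\le\|q\|_{\rm HS}^2+\|q\|_{\rm op}^2\,\mathcal N$. Here $\mathcal N$ counts the $a_x$ and $a_y$ quanta in $[0,T+s_0]$. By Eq. (8), their mean densities are $\langle S_i^xS_{i'}^x\rangle_\beta$ and $\langle S_i^yS_{i'}^y\rangle_\beta$, each at most $S^2$. Therefore

$$\langle(O-\theta O)^2\rangle_\beta\le CTn^2.\tag{22}$$

*Comparison with $Z$.* The left side of Eq. (22) is a double integral over $t,t'\in[0,T]$. When $|t-t'|>s_0$, the integrand is $\langle\tilde Z(t)\tilde Z(t')\rangle_\beta$, where

$$\tilde Z=-i\sum_{j=i,i'}\int\!ds\,\ell(s)\left[S_j^x(s)S_j^y-S_j^y(s)S_j^x\right].$$

Here $S_j^a(s)=e^{sH}S_j^ae^{-sH}$. The choice of $\ell$ gives $\|\tilde Z-Z\|\le Cn2^{-n}$.

By Hölder's inequality, a time-ordered average is bounded by the product of the operator norms. The strip $|t-t'|\le s_0$ thus contributes at most $CTn^2$. Letting $\beta\to\infty$,

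$$\Xi(Z)\le C\,(Tn^2+T^2n2^{-n}).$$

The choice $n=\lceil2\log_2(2T)\rceil$ proves Eq. (21).

*Squeezing.* Since $e^{-tK}\ge1-tK$, Eq. (11) gives $\Xi(J_z)\ge T^2\langle J_z^2\rangle-\Omega JT^3/6$. Taking $T=\Omega^{-1/2}\ln(e/\Omega)$, we obtain

$$\langle J_z^2\rangle\le CN\sqrt\Omega\,\ln(e/\Omega).\tag{23}$$

Equation (13) gives $P\ge c$ for $\Omega\ge N^{-2}$. Both transverse variances are again at most $CN/\sqrt\Omega$. Equation (2) now proves Result 3 for the XX model.

### E. Dipolar XY model

In $d=2$, take

$$H_0=-\sum_{i<j}U(i-j)\,(S_i^xS_j^x+S_i^yS_j^y),\qquad U(x)=\sum_{n\in\mathbb Z^2}|x+Ln|^{-3}.$$

The couplings are summable, so Eqs. (11)–(13) and the Taylor estimate hold with different constants. Two further ingredients are needed.

*Operators across the cut.* For $x_1>0$,

$$|x|^{-3}=\frac1\pi\iint_{t>|k|}\sqrt{t^2-k^2}\;e^{-tx_1+ikx_2}\,dk\,dt .\tag{24}$$

Label left sites by $(r,y)$, with $r=1$ next to the cut. Let $G$ be the matrix of couplings between left sites and mirror images of left sites. Equation (24) shows that $G$ is positive semidefinite [12], so Eq. (7) holds.

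For $t\ge4$ and $|k|\le\pi$, the square root in Eq. (24) exceeds 2. Keeping only this part, we obtain the matrix inequality

$$G\ \succeq\ 4\,\delta_{y\tilde y}\int_0^{\lambda_0}\lambda^{r+\tilde r-2}\,d\lambda,\qquad\lambda_0=e^{-4}.$$

Let $\tilde\ell$ be the Legendre kernel above, now on $[0,\lambda_0]$, and put $b_{(r,y)}=\delta_{y0}\int\tilde\ell(\lambda)\lambda^{r-1}d\lambda$. The Cauchy–Schwarz inequality gives $G\succeq4\lambda_0n^{-2}\,bb^{T}$. We may therefore include $2\sqrt{\lambda_0}\,\tilde S^{x,y}/n$ among the $B_\alpha$, where

$$\tilde S^a=\sum_jb_jS_j^a=S_{(1,0)}^a+O(2^{-n}).$$

Use $\tilde S^a$ in the definition of $O$. The kernel $q$ gains a factor $Cn^2$, so Eq. (22) holds with $n^6$ in place of $n^2$. The logarithm in Eq. (21) is then raised to the sixth power. Taking $T=\Omega^{-1/2}\ln^3(e/\Omega)$ gives Eq. (23) with $\ln^3$.

*Long-range order.* We follow the method of Ref. [11]. Let $\hat U_k$ be the Fourier transform of the couplings, so that $\varepsilon_k=\hat U_0-\hat U_k$. Put $\sigma=-E_0/N$. A coherent trial state gives $\sigma\ge\hat U_0/8$.

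The average of $\mu_1(\hat S_k)$ over $k$ is $\sigma/2$. Equation (17) and the Cauchy–Schwarz inequality give

$$\sigma=\frac1N\sum_k\hat U_k\langle\hat S_k^\dagger\hat S_k\rangle_0\le\hat U_0m^2S^2+\tfrac12\sqrt{\sigma Y},\qquad Y=\frac1N\sum_{k\ne0}\frac{\hat U_k^2}{\varepsilon_k}.$$

So it suffices to show that $Y/\hat U_0$ has a limit below $1/2$ as $L\to\infty$.

Apply Poisson summation to Eq. (24) along any lattice line that misses the origin. It shows that $|x|^{-3}$ has a nonnegative Fourier series on that line, and that its sum over a line at distance $r$ is at least $2/r^2$. With $\bar k=\max(|k_1|,|k_2|)\le\pi$, it follows that

$$\varepsilon_k\ge\varepsilon_{(\bar k,0)}\ge4\sum_{r\ge1}\frac{1-\cos\bar kr}{r^2}=2\pi\bar k-\bar k^2\ge5.7\min(\bar k,\tfrac12).$$

Summation over square shells gives $6<\hat U_0<10.6$ and $\sum_{x\ne0}|x|^{-6}<4.8$. Use Parseval's identity for $\bar k>1/2$, and $|\hat U_k|\le\hat U_0$ for $\bar k\le1/2$. Then

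$$\lim_{L\to\infty}\frac{Y}{\hat U_0}\le\frac{4.8}{2.85\times6}+\frac{10.6}{5.7\pi^2}<0.48 .$$

The model is therefore ordered for every $S$, which completes the proof of Result 3.

## IV. Possible experimental platforms

First, two-component Mott insulators in optical lattices realize nearest-neighbor XXZ couplings [17]. A staggered Rabi drive on the antiferromagnet supplies the field in Eq. (1) [7].

Second, arrays of superconducting qubits realize the XX model [7], and Rydberg arrays realize the dipolar XY model [18]. At $\Omega=N^{-2}$, Result 3 gives $\xi_R^2=O(N^{-1}\ln N)$ and $O(N^{-1}\ln^3N)$, respectively, with finite polarization.

For $\Delta>0$, the ground state need not be prepared exactly. At $\kappa=1$, Sec. III B gives $E\le E_0-2c\eta$ for some $c>0$. By Eq. (10), every state with mean energy below $E+c\eta$ then has $\langle J_x\rangle\ge cJ$ and $\langle J_z^2\rangle\le1$. Its phase sensitivity remains $O(1/N)$. For $S=1/2$, the spectral gap is at least $\Omega$ [19], so an adiabatic ramp reaches this regime in time polynomial in $N$.

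## V. Conclusion

We have proved that Heisenberg-limit ground-state squeezing does not require collective interactions. Ordered nearest-neighbor XXZ models with $0<\Delta\le1$ obey $\xi_R^2\asymp N^{-1}+\sqrt\Omega$. For large spin or dimension and $\Delta$ close to 1, they approach both the limit $1/J$ and the optimal squeezing at every polarization.

The proofs assume periodic boundaries and zero temperature, and they do not cover $\Delta<0$. The exact prefactor at small spin and dimension remains open, as does the removal of the logarithms for the XY models.
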